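\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mr}{Main Result}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\area}{area}

\title[A direct classification of Hamiltonian $S^1$-spaces]{A direct proof
of the classification of Hamiltonian $S^1$-actions on four dimensional
orbifolds with isolated cyclic singular points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Godinho, Mwakyoma-Oliveira and Sepe proved that a Hamiltonian circle action
on a compact, four dimensional symplectic orbifold with isolated cyclic
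singular points is determined by a labeled multigraph. They resolve the
singular points by weighted blow-ups and then apply Karshon's theorem for
manifolds. We give a short proof that uses neither of these tools and that
includes Karshon's theorem as a special case.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This paper is about circle actions on four dimensional symplectic orbifolds.
By a {\bf Hamiltonian $S^1$-space} $(M,\omega,H)$ we mean a compact,
connected, four dimensional symplectic orbifold, whose singular points are
isolated and have cyclic structure groups, together with an effective circle
action with moment map $H$. An {\bf isomorphism} is an equivariant
symplectomorphism that intertwines the moment maps.

Following work of Audin \cite{audin} and of Ahara and Hattori \cite{ah},
Karshon \cite{karshon} classified the spaces without singular points by
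labeled graphs. Godinho, Mwakyoma-Oliveira and Sepe \cite{gms} extended the
invariant to a {\bf labeled multigraph}, recalled in Section~\ref{sec:graph},
and proved the following theorem. Our aim is to give it a simpler proof.

\begin{mr}[\cite{gms}]\label{mr1}
The labeled multigraph is a complete invariant: two Hamiltonian $S^1$-spaces
have equal labeled multigraphs exactly when they are isomorphic.
\end{mr}

The proof in \cite{gms} constructs equivariant weighted blow-ups, computes
their effect on the labels case by case, and uses them to remove the singular
points. It then applies \cite[Theorem 4.1]{karshon} and blows down again.

We work on the orbifold itself. Singular points are fixed, so the regular
level sets of $H$ are smooth Seifert manifolds. We identify two level sets
just above the minima, carry this identification upwards past the critical
values, and correct the resulting diffeomorphism by Moser's method
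\cite{moser}. This plan is the one that Karshon uses for manifolds
\cite[Section 4]{karshon}. Three observations make it short and make it
insensitive to the singular points.
\begin{itemize}[leftmargin=*]
\item To cross a critical value it suffices to straighten a map of level sets
near finitely many orbits. One isotopy lemma does this for free and
exceptional orbits alike (Lemma~\ref{lem:straighten}). No generic metrics or
chains of gradient spheres are needed.
\item A map between the level sets around two isolated extrema identifies the
two local models through its action on first homology
(Lemma~\ref{lem:link}). Thus no arithmetic with the types of the singular
points is needed.
\item Two symplectic forms with the same moment map differ by a form whose
square is zero. This gives non-degeneracy along Moser's path in one line,
replacing the analysis of isotropy weights in \cite[Section 4]{karshon} and
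\cite[Section 3]{kt}.
\end{itemize}
The other ingredients are known, and we credit them where they appear. We use
no result of \cite{gms}, \cite{karshon} or \cite{kt}. Apart from elementary
differential topology, we rely only on the general facts collected in
Theorem~\ref{thm:lt} and on the mapping class group of the annulus
(Theorem~\ref{thm:annulus}).

The second main result of \cite{gms} concerns {\bf minimal} spaces, which are
those that admit no equivariant weighted blow-down.

\begin{mr}[\cite{gms}]\label{mr2}
Every Hamiltonian $S^1$-space arises from a minimal one by a finite sequence
of equivariant weighted blow-ups.
\end{mr}

This statement follows from a count of Betti numbers, which we include. The
explicit list of minimal spaces in \cite[Section 5.2]{gms} is further
information that we do not reprove.

\subsection*{Structure of the paper}
Section~\ref{sec:local} recalls the local normal forms, and
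Section~\ref{sec:graph} defines the multigraph and reads the local models off
it. Section~\ref{sec:seifert} contains three lemmas on Seifert manifolds. The
main results are proved in Section~\ref{sec:class}.

\subsection*{Conventions}
The group of $k$-th roots of unity is $\Z_k\subset S^1$. The action is
generated by the vector field $X$, of period $2\pi$, and
$\iota_X\omega=-dH$. (To obtain the sign used in \cite{gms}, replace $\omega$
by $-\omega$.) We orient $M$ by $\omega^2$ and write $M_{\le t}=\{H\le t\}$.
Objects attached to a second space are primed.

A {\bf connection} is an invariant $1$-form $\alpha$ with $\alpha(X)=1$. A form
is {\bf basic} if it is invariant and killed by $\iota_X$. Since $X\neq0$ on a
dense set, \emph{a basic form of top degree is zero}. We use this repeatedly.

\section{Local normal forms}\label{sec:local}

Let $(M,\omega,H)$ be a Hamiltonian $S^1$-space. The singular points are
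isolated, hence fixed, so the complement $M^\circ$ of the fixed point set is a
manifold. Its points are exactly the regular points of $H$. Parts (1)--(3)
below are due to Lerman and Tolman \cite[Sections 2--5]{lt}, and part (4) to
Satake \cite{satake}.

\begin{theorem}\label{thm:lt}
\mbox{}
\begin{enumerate}[leftmargin=*]
\item A neighborhood of a fixed point is isomorphic to a neighborhood of the
origin in $\C^2/\Gamma$, where $\Gamma\subset\mathrm U(2)$ is the structure
group, the symplectic form is standard, and the action is induced by a unitary
flow that commutes with $\Gamma$. The components of the fixed point set have
equivariant tubular neighborhoods.
\item The level sets of $H$ are connected.
\item The function $H$ is Morse--Bott. Up to homotopy, $M_{\le t}$ changes only
when $t$ passes a critical value, and then by attaching the negative disc
orbi-bundles of the fixed components at that level.
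\item Integration identifies the de Rham cohomology of $M$ with the real
cohomology of the underlying space.
\end{enumerate}
\end{theorem}

\subsection{Fixed points}
At a fixed point $p$ the group $\Gamma$ is cyclic, so it can be diagonalized
together with the flow. It acts freely away from the origin. Thus, in suitable
coordinates,
\begin{equation}\label{eq:model}
\begin{gathered}
\Gamma=\{(\zeta,\zeta^l)\mid\zeta\in\Z_m\},\qquad
e^{i\theta}\cdot[z,w]=[e^{ia\theta}z,e^{ib\theta}w],\\
H=H(p)+\tfrac12\left(a|z|^2+b|w|^2\right),
\end{gathered}
\end{equation}
with $\gcd(l,m)=1$. We call \eqref{eq:model} the {\bf model} at $p$, and $a,b$
the {\bf orbi-weights}. When the coordinates are ordered so that $a\ge b$, the
{\bf type} of $p$ is the symbol $\frac1m(1,l)$, with $l$ taken modulo $m$. If
$a=b$, it consists of the symbols for both orderings. These data record the
two characters by which $\Gamma$ and the flow act on the symplectic vector
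space $\C^2$, so isomorphisms preserve them.

In the model, the circle acts as a subgroup of the torus $T=(S^1)^2/\Gamma$,
and $T$ acts freely on $\{zw\ne0\}$. Hence only points on the axes can have
non-trivial stabilizer. If $a\neq0$, the stabilizer of $[z,0]$ with $z\ne0$ is
$\Z_{m|a|}$, and similarly for the other axis. If one orbi-weight vanishes,
the other is an integer, because $\Gamma$ acts freely, and so it equals $\pm1$
by effectiveness.

It follows that each fixed component is a point or a symplectic orbi-surface,
and that the orbi-surfaces are local extrema of $H$. Since the level sets are
connected, exactly one component $M_-$ is a local minimum and exactly one
component $M_+$ is a local maximum. We put $h_\pm=H(M_\pm)$. All other fixed
points are isolated and have $a>0>b$; we call them {\bf interior}.

\subsection{Extrema}\label{sec:caps}
Suppose that $M_\pm$ is an orbi-surface. Identify a neighborhood of it
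equivariantly with a disc bundle in its normal orbi-bundle, viewed as a
Hermitian line orbi-bundle on which $S^1$ acts by scalars. The function
$H-h_\pm$ is rotation invariant and has a non-degenerate extremum on each
fiber, so it equals $\mp\frac12u|v|^2$ with $u$ smooth, invariant and positive.
After replacing $v$ by $\sqrt u\,v$, we have $H=h_\pm\mp\frac12|v|^2$.

Therefore, whether $M_\pm$ is a point or an orbi-surface, the region between
$M_\pm$ and a nearby level set $P$ has the form
\[
\{rx\mid 0\le r\le1,\ x\in P\},\qquad H(rx)-h_\pm=r^2\,(H(x)-h_\pm).
\]
We call it a {\bf cap}. The orbit space $P/S^1$ is homeomorphic to $M_\pm$ if
this is an orbi-surface, and to a sphere otherwise.

\subsection{Isotropy orbi-spheres}
Let $x\in M^\circ$ have stabilizer $\Z_k$ with $k\geq 2$. This group fixes $X$
and $dH$, so it acts faithfully on the symplectic plane $\ker d_xH/\R X$, by a
character $\zeta\mapsto\zeta^\nu$. We call $(k,\nu\bmod k)$ the {\bf slice
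type} of $x$. By the slice theorem, the points of $M^\circ$ with non-trivial
stabilizer form a surface, transverse to the level sets of $H$, on which the
slice type is locally constant. Each component is thus a cylinder that meets a
level set in at most one orbit. By \eqref{eq:model}, its closure is obtained by
adding a fixed point at each end. This closure is an {\bf isotropy
orbi-sphere}. It {\bf starts} at the lower fixed point and {\bf ends} at the
upper one.

\section{The labeled multigraph}\label{sec:graph}

\begin{definition}[{\cite[Section 3.2]{gms}}]
The {\bf labeled multigraph} of $(M,\omega,H)$ has a vertex for each fixed
component and an edge for each isotropy orbi-sphere. An edge is labeled by the
order $k$ of the stabilizer. A vertex is labeled by the value of $H$ and by the
types of the singular points in the component. The vertex of an orbi-surface
is also labeled by its genus and its symplectic area. Two labeled multigraphs
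are {\bf equal} if some isomorphism $\sigma$ between them preserves all labels.
\end{definition}

We do not distinguish between vertices or edges and the subsets of $M$ that
they represent, and we give a point area zero. Every label is preserved by
isomorphisms of Hamiltonian $S^1$-spaces, which proves one implication of Main
Result~\ref{mr1}. For the converse, \emph{fix two spaces $(M,\omega,H)$ and
$(M',\omega',H')$ and a label-preserving isomorphism $\sigma$ of their
multigraphs.} In particular, $H$ and $H'$ have the same critical values.

\begin{lemma}\label{lem:local}
\mbox{}
\begin{enumerate}[leftmargin=*]
\item If $p$ is an isolated fixed point, then $p$ and $\sigma(p)$ have the same
model. Let $\phi_p$ be the resulting isomorphism between neighborhoods of these
points.
\item If $p$ is interior and $E$ is an edge at $p$, then near $p$ the map
$\phi_p$ sends $E$ to $\sigma(E)$. In particular, $E$ and $\sigma(E)$ have the
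same slice type.
\item The edges that start at $M_-$ and those that start at $M'_-$ have the
same slice types, counted with multiplicity.
\end{enumerate}
\end{lemma}

\begin{proof}
The type gives $m$ and $l$. The numbers $m|a|$ and $m|b|$ are the labels of the
edges at $p$, where a missing edge counts as $1$. Edges that start at $p$
correspond to positive orbi-weights, and edges that end at $p$ to negative
ones. The value $H(p)$ shows whether $p$ is minimal, interior or maximal. So
the multigraph determines $a\ge b$, which proves (1). Part (2) holds because at
most one edge starts and at most one edge ends at an interior point.

If $M_-$ is a point, (3) follows from (1). Otherwise $(a,b)=(1,0)$ at every
point of $M_-$. Then no edge starts at a regular point, and exactly one starts
at each singular point, where the model is determined by the type.
\end{proof}

\section{Seifert manifolds}\label{sec:seifert}

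A {\bf Seifert manifold} $P$ is a closed, connected, oriented $3$-manifold with
an effective circle action without fixed points. An {\bf isomorphism} of
Seifert manifolds is an orientation-preserving equivariant diffeomorphism, and
all isotopies are through isomorphisms. Each orbit has a {\bf tube}, that is, a
neighborhood of the form $S^1\times_{\Z_k}\C$, where the slice $\C$ is oriented
by $X$ and the orientation of $P$. The action of $\Z_k$ on $\C$ is the slice
type of the orbit. The finitely many orbits with $k\ge2$ are {\bf exceptional}.

The number
\[
e(P)=\int_P\alpha\wedge d\alpha
\]
does not depend on the connection $\alpha$, since adding a basic form $\beta$
to $\alpha$ changes the integrand by $-d(\alpha\wedge\beta)$. It is $4\pi^2$
times the Euler number, up to sign.

For a regular value $t\in(h_-,h_+)$, the level set $P_t=H^{-1}(t)$ is a Seifert
manifold. We orient it as the boundary of $M_{\le t}$, so that
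$\alpha\wedge\omega$ is positive and the slices have their symplectic
orientation. Its exceptional orbits are its intersections with the edges.

The first lemma is the classical classification of Seifert manifolds
\cite{seifert,raymond}.

\begin{lemma}\label{lem:seifert}
Suppose that $P/S^1$ and $P'/S^1$ have the same genus and that $e(P)=e(P')$.
Then every bijection between the exceptional orbits that preserves slice types
is induced by an isomorphism $P\to P'$.
\end{lemma}

\begin{proof}
Choose an isomorphism $\phi$ between disjoint tubes around corresponding
exceptional orbits, and remove smaller open tubes. What remains are principal
circle bundles over compact oriented surfaces $B$ and $B'$ of the same genus,
identified by $\phi$ near the boundary. The induced map of collars extends to
an orientation-preserving diffeomorphism $B\to B'$. The only obstruction to
covering it by an extension of $\phi$ is a relative Euler class in
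$H^2(B,\partial B;\Z)\simeq\Z$. Computed with connections that correspond
under $\phi$, this integer is $\pm(e(P)-e(P'))/4\pi^2=0$.
\end{proof}

The second is a form of the uniqueness of tubular neighborhoods.

\begin{lemma}\label{lem:straighten}
Let $f\colon P\to P'$ be an isomorphism and let $O_1,\dots,O_n\subset P$ be
distinct orbits. Let $\phi$ be an orientation-preserving equivariant embedding
into $P'$ of an invariant neighborhood of their union. If $\phi(O_i)=f(O_i)$
whenever $O_i$ is exceptional, then $f$ is isotopic to an isomorphism that
agrees with $\phi$ near every $O_i$.
\end{lemma}

\begin{proof}
The free orbits of $P'$ form a connected surface. A compactly supported isotopy
of this surface, lifted by means of a connection, moves $f(O_i)$ to $\phi(O_i)$
for all free $O_i$ at once. So we may assume that $g=f^{-1}\circ\phi$ preserves
every $O_i$.

In a tube around $O_i$, conjugate $g$ by the scaling
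$[\lambda,v]\mapsto[\lambda,sv]$ and let $s$ go to $0$. This joins $g$ smoothly
to a map $[\lambda,v]\mapsto[\mu\lambda,Lv]$, where $\mu\in S^1$ and
$L\in\mathrm{GL}^+_2(\R)$ commutes with $\Z_k$. Such matrices form a connected
group, namely $\mathrm{GL}_2^+(\R)$ if $k\le2$ and $\C^*$ if $k\ge3$. Hence the
identity is joined to $g$ by a smooth path of equivariant embeddings, defined
near $O_i$ and preserving $O_i$. Cut off the velocity field of this path by an
invariant bump function and integrate. Doing so in disjoint tubes gives an
isotopy $\psi_s$ of $P$ with $\psi_0=\mathrm{id}$ and $\psi_1=g$ near every
$O_i$. The required isotopy is $f\circ\psi_s$.
\end{proof}

The third uses a standard fact about surfaces; see \cite{smale} and
\cite[Proposition 2.4]{fm}.

\begin{theorem}\label{thm:annulus}
Every compactly supported diffeomorphism of the open annulus is smoothly
isotopic, with compact support, to a power of the Dehn twist.
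\end{theorem}

\begin{lemma}\label{lem:link}
Consider two models \eqref{eq:model} whose origins are both isolated minima or
both isolated maxima, with the same value of the moment map. Let
$f\colon P\to P'$ be an isomorphism between their level sets at the same
regular value. Then, possibly after exchanging the coordinates of the second
model, the two models coincide and $f$ is isotopic to the identity.
\end{lemma}

\begin{proof}
Only the orbits $O_1=P\cap\{w=0\}$ and $O_2=P\cap\{z=0\}$ can be exceptional,
and likewise in $P'$. After exchanging coordinates if necessary, and moving
free orbits as in the previous proof, we have $f(O_i)=O_i'$ for $i=1,2$. Now
\[
P\smallsetminus(O_1\cup O_2)\simeq T\times(0,1),
\]
where $T=\R^2/\Lambda$ and
$\Lambda=\{(x,y)\mid(e^{2\pi ix},e^{2\pi iy})\in\Gamma\}$. The first homology
of this set is $\Lambda$. The oriented meridians of $O_2$ and $O_1$ represent
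$(1,0)$ and $(0,1)$, and an orbit represents $(a,b)$. The isomorphism
$f_*\colon\Lambda\to\Lambda'$ sends each of these three classes to its primed
counterpart. Since it fixes $(1,0)$ and $(0,1)$, it is the restriction of the
identity of $\R^2$. Hence $\Gamma=\Gamma'$ and $(a,b)=(a',b')$, so the models
coincide.

By Lemma~\ref{lem:straighten}, we may assume that $f$ is the identity near
$O_1\cup O_2$. It then induces a compactly supported diffeomorphism $\bar f$ of
the annulus $(T/S^1)\times(0,1)$. Let $\rho\colon(0,1)\to\R$ be smooth, equal
to $0$ near $0$ and to $1$ near $1$. For $\xi\in\Lambda$ and $s\in[0,1]$, set
\[
D_s(\tau,r)=(\tau+s\rho(r)\xi,\,r).
\]
Near each $O_i$ this is the action of one element of $T$, so $D_s$ is an
isotopy of $P$ that starts at the identity. The map $D_1$ is the identity near
$O_1\cup O_2$ and covers a power of the Dehn twist. Every power occurs, because
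$\Lambda\to\pi_1(T/S^1)$ is onto. By Theorem~\ref{thm:annulus}, after composing
$f$ with a suitable $D_1$ we may assume that $\bar f$ is isotopic to the
identity with compact support. Lifting this isotopy by a connection, we may
assume that $\bar f$ is the identity.

Now $f(x)=u(x)\cdot x$ for a smooth invariant function $u\colon P\to S^1$,
equal to $1$ near $O_1\cup O_2$. As $\pi_1(P)\simeq\Gamma$ is finite,
$u=e^{i\vartheta}$ for a smooth real function $\vartheta$, which is invariant
because orbits are connected. The maps $x\mapsto e^{is\vartheta(x)}\cdot x$
join the identity to $f$.
\end{proof}

\section{Classification of Hamiltonian $S^1$-spaces}\label{sec:class}

We call an isomorphism $f\colon P_t\to P'_t$ {\bf adapted} if
\[
f(E\cap P_t)=\sigma(E)\cap P'_t
\]
for every edge $E$ that meets $P_t$ and ends at an interior point. Exceptional
orbits are isolated, so isotopies preserve this property. We impose no
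condition on the edges that end at $M_+$.

\subsection{The lowest level sets}
The Euler number at the minimum is found by localization in
\cite[Section 2.3]{karshon} and \cite[Section 3.3]{gms}. We only need to
compare two Euler numbers, and for this Stokes' theorem suffices.

\begin{proposition}\label{prop:start}
For $t$ slightly larger than $h_-$, there is an adapted isomorphism
$P_t\to P_t'$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:local}(2), $\sigma$ gives a bijection, preserving slice types,
between the exceptional orbits of $P_t$ and $P'_t$ whose edges end at interior
points. By Lemma~\ref{lem:local}(3), it extends to such a bijection between all
exceptional orbits. The orbit spaces have the same genus by
Section~\ref{sec:caps}. So, by Lemma~\ref{lem:seifert}, it remains to show that
$e(P_t)=e(P'_t)$.

Let $\alpha$ be a connection on $M^\circ$ and put
$\eta=\omega+d\big((h_+-H)\alpha\big)$. This form is closed and basic, so
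$d(\alpha\wedge\eta)=d\alpha\wedge\eta=0$. For a regular value $s$,
\[
\int_{P_s}\alpha\wedge\eta=A(s)+(h_+-s)\,e(P_s),\qquad\text{where }
A(s)=\int_{P_s}\alpha\wedge\omega .
\]
The number $A(s)$ does not depend on $\alpha$, because $\omega|_{P_s}$ is basic.
In a cap, the scalings $x\mapsto rx$ identify the level sets, and as $r\to0$
they converge smoothly to the projection onto $M_\pm$. Hence $e(P_s)$ is
constant in each cap, and $A(s)\to2\pi\area(M_\pm)$ as $s\to h_\pm$.

Remove a small invariant ball $B_p$ around each interior point $p$, apply
Stokes' theorem between two level sets, and let these tend to the extrema. We
obtain
\[
2\pi\area(M_+)-2\pi\area(M_-)-(h_+-h_-)\,e(P_t)
=\sum_p\int_{\partial B_p}\alpha\wedge\eta .
\]
The same formula holds in $M'$. Use the balls $\phi_p(B_p)$ there, and choose
$\alpha'$ so that $\phi_p^*\alpha'=\alpha$ near $\partial B_p$. Then the two
right-hand sides agree. So do the areas and the values $h_\pm$, whence
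$e(P_t)=e(P'_t)$.
\end{proof}

\subsection{Passing the critical values}
As in \cite{kt}, we first forget the symplectic forms. An {\bf
$\boldsymbol H$-diffeomorphism} over an interval $J$ is an
orientation-preserving equivariant diffeomorphism
$F\colon H^{-1}(J)\to(H')^{-1}(J)$ with $H'\circ F=H$. We write $F_t$ for its
restriction to $P_t$.

By a partition of unity, choose an invariant vector field $Y$ on $M^\circ$ such
that $dH(Y)=1$ and such that, in the model near each interior point,
\begin{equation}\label{eq:Y}
Y=\frac{(z,-w)}{a|z|^2-b|w|^2}.
\end{equation}
(Recall that $a>0>b$.) Choose $Y'$ in the same way, so that each $\phi_p$ sends
$Y$ to $Y'$ near $p$.

Over an interval of regular values, the flows of $Y$ and $Y'$ identify the
level sets with one another and preserve the edges. An $H$-diffeomorphism over
such an interval is then just a smooth path of isomorphisms between two fixed
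Seifert manifolds. Concatenating paths, reparametrized to be stationary near
the junctions, gives the following gluing rule.

\begin{lemma}\label{lem:glue}
Let $F$ and $G$ be $H$-diffeomorphisms over $[h_-,s]$ and $[t,u]$, where $s<t$
and $[s,t]$ consists of regular values. If $F_s$ and $G_t$ are isotopic under
the above identifications, then there is an $H$-diffeomorphism over $[h_-,u]$
that agrees with $F$ and $G$ outside a small neighborhood of $H^{-1}([s,t])$.
\qed
\end{lemma}

\begin{lemma}\label{lem:cap}
Let $t$ be a regular value close to $h_\pm$. Every isomorphism
$f\colon P_t\to P_t'$ is isotopic to the restriction of an $H$-diffeomorphism
between the caps bounded by $P_t$ and $P'_t$.
\end{lemma}

\begin{proof}
If $M_\pm$ and $M'_\pm$ are points, apply Lemma~\ref{lem:link} and take the
identity map of the model. If they are orbi-surfaces, their normal orbi-bundles
are $P_t\times_{S^1}\C$ and $P'_t\times_{S^1}\C$. The isomorphism of
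orbi-bundles induced by $f$ restricts to the map $rx\mapsto rf(x)$ between the
caps, and this is an $H$-diffeomorphism.
\end{proof}

The next argument is an equivariant version of the usual proof that an
elementary cobordism is determined by its attaching map
\cite[Section 3]{milnor}.

\begin{lemma}\label{lem:cross}
Let $c\in(h_-,h_+)$ be a critical value and let $\varepsilon>0$ be small. Every
adapted isomorphism $f\colon P_{c-\varepsilon}\to P'_{c-\varepsilon}$ is
isotopic to the restriction of an $H$-diffeomorphism $F$ over
$[c-\varepsilon,c+\varepsilon]$ such that $F_{c+\varepsilon}$ is adapted.
\end{lemma}

\begin{proof}
Let $p$ range over the fixed points at level $c$, and define in the model at $p$
\[
N_p=\{\,|zw|\le\delta,\ |H-c|\le\varepsilon\,\}.
\]
For small $\varepsilon$ and $\delta$, the slab
$W=H^{-1}([c-\varepsilon,c+\varepsilon])$ contains no other fixed points, and
the $N_p$ are disjoint compact sets on which $\phi_p$ is defined and
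\eqref{eq:Y} holds, in both spaces.

Consider the orbit $O_p=\{z=0\}\cap P_{c-\varepsilon}$. If it is exceptional,
it lies on an edge that ends at $p$. In that case $f(O_p)=\phi_p(O_p)$, by
Lemma~\ref{lem:local}(2) and because $f$ is adapted. So, by
Lemma~\ref{lem:straighten}, we may assume that $f=\phi_p$ near each $O_p$.
After decreasing $\delta$, we have $f=\phi_p$ on $N_p\cap P_{c-\varepsilon}$.

Let $R$ be obtained from $W$ by removing the subsets $\{|zw|<\delta/2\}$ of the
$N_p$, and define $R'$ likewise. The function $|zw|$ is constant along the flow
of \eqref{eq:Y}, so $R$ is a union of trajectories of $Y$ in $W$. It is compact
and has no fixed points, so each of these trajectories crosses the whole slab.
The same is true of $R'$, and $f$ maps the bottom of $R$ onto the bottom of
$R'$. Define $F$ on $R$ to be the unique extension of $f$ that sends $Y$ to
$Y'$, and put $F=\phi_p$ on $N_p$. On the overlap $\{\delta/2\le|zw|\le\delta\}$
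both maps send $Y$ to $Y'$ and they agree at the bottom, so they coincide. Thus
$F$ is smooth, and the same construction applied to $f^{-1}$ and $\phi_p^{-1}$
gives its inverse.

An edge that meets $P_{c+\varepsilon}$ either starts at some $p$, near which
$F=\phi_p$, or crosses the whole slab. Since $F$ maps edges to edges,
$F_{c+\varepsilon}$ is adapted: use Lemma~\ref{lem:local}(2) in the first case,
and the fact that $f$ is adapted in the second.
\end{proof}

\subsection{Matching the symplectic forms}
The manifold version of the next result is proved in
\cite[Section 4]{karshon}. Spheres swept out by paths between fixed points are
also used in \cite[Section 2.1]{karshon}.

\begin{proposition}\label{prop:moser}
If there is an $H$-diffeomorphism $F\colon M\to M'$, then the two spaces are
isomorphic.
\end{proposition}

\begin{proof}
The forms $\omega$ and $F^*\omega'$ have the same moment map, so
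$\Omega=F^*\omega'-\omega$ is closed and basic. Then $\Omega^2$ is basic of top
degree, hence zero. Therefore the square of $\omega_s=\omega+s\Omega$ is affine
in $s$:
\[
\omega_s^2=(1-s)\,\omega^2+s\,(F^*\omega')^2>0\qquad(0\le s\le1).
\]
So every $\omega_s$ is symplectic.

Next we show that $\Omega$ is exact. Rotating a path that joins two fixed
points gives a $2$-cycle, which we call a swept sphere. We claim that
$H_2(M;\R)$ is spanned by swept spheres and, if $M_-$ is an orbi-surface, by
$[M_-]$. Let $c>h_-$ be a critical value. By Theorem~\ref{thm:lt}(3), the group
$H_2(M_{\le c+\varepsilon},M_{\le c-\varepsilon};\R)$ is spanned by invariant
discs. These are the discs $\{z=0\}$ at the interior points of level $c$ or, if
$c=h_+$ and $M_+$ is an orbi-surface, one normal disc to $M_+$. An isolated
maximum contributes nothing, as its cap is a cone on a rational homology
$3$-sphere. A non-zero multiple of each disc is obtained by rotating a path
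from a fixed point down to $P_{c-\varepsilon}$. Prolonging this path to $M_-$
inside $M_{\le c-\varepsilon}$ gives a swept sphere with the same relative
class. The claim follows by induction on $c$, using the exact sequences of
these pairs.

The form $\Omega$ vanishes on swept spheres because $\iota_X\Omega=0$. If $M_-$
is an orbi-surface, then $F$ preserves the orientation of $M$ and, being
equivariant, that of the normal directions to $M_-$. So it maps $M_-$ to $M'_-$
preserving orientation, and
\[
\int_{M_-}\Omega=\area(M'_-)-\area(M_-)=0.
\]
By Theorem~\ref{thm:lt}(4), $\Omega=d\beta$. After averaging, $\beta$ is
invariant. Then $d(\beta(X))=-\iota_X\Omega=0$, and $X$ has a zero, so
$\beta(X)=0$.

Define $V_s$ by $\iota_{V_s}\omega_s=-\beta$. This vector field is invariant,
and $dH(V_s)=\omega_s(V_s,X)=-\beta(X)=0$. As $M$ is compact, $V_s$ integrates
to equivariant diffeomorphisms $\psi_s$ that preserve $H$, with
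$\psi_0=\mathrm{id}$. Since
$\frac{d}{ds}\psi_s^*\omega_s=\psi_s^*(\Omega-d\beta)=0$, the map
$F\circ\psi_1$ is an isomorphism.
\end{proof}

\subsection{Uniqueness}

\begin{proof}[Proof of Main Result \ref{mr1}]
We saw in Section~\ref{sec:graph} that isomorphic spaces have equal
multigraphs. Conversely, let $\sigma$ be given. By
Proposition~\ref{prop:start} and Lemma~\ref{lem:cap}, for $t$ slightly larger
than $h_-$ there is an $H$-diffeomorphism $F$ over $[h_-,t]$ with $F_t$ adapted.

Suppose that we have such an $F$ for some regular value $t$, and let $c$ be the
next critical value. Transporting $F_t$ by the flows of $Y$ and $Y'$ gives an
adapted isomorphism at level $c-\varepsilon$. If $c<h_+$, then
Lemmas~\ref{lem:cross} and~\ref{lem:glue} yield an $H$-diffeomorphism over
$[h_-,c+\varepsilon]$ that is adapted at level $c+\varepsilon$, and we repeat
the step. If $c=h_+$, then Lemmas~\ref{lem:cap} and~\ref{lem:glue} yield an
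$H$-diffeomorphism $M\to M'$. There are finitely many critical values, so we
reach the second case, and Proposition~\ref{prop:moser} completes the proof.
\end{proof}

\subsection{Minimal spaces}
An equivariant weighted blow-down is the inverse of an equivariant weighted
blow-up. It passes from one Hamiltonian $S^1$-space to another by replacing a
tubular neighborhood $N$ of an invariant orbi-sphere with an ellipsoid $B$ in a
model $\C^2/\Gamma$; see the definition in \cite[Section 4.2]{gms}.

\begin{proof}[Proof of Main Result \ref{mr2}]
We have $b_2(N)=1$ and $b_2(B)=0$, and the common boundary of $N$ and $B$ is a
rational homology sphere. By the Mayer--Vietoris sequence, a blow-down lowers
$b_2$ by one. So at most $b_2(M)$ blow-downs can be performed in succession.
Perform them until none is possible. The resulting space is minimal, and
reversing the sequence recovers $(M,\omega,H)$.
\end{proof}

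\section{Final remarks}

If there are no singular points, Main Result~\ref{mr1} is
\cite[Theorem 4.1]{karshon}, so the argument above also proves that theorem.

The proof of uniqueness does not use the genus or the types recorded at the
maximal vertex, because Lemma~\ref{lem:cap} applies to any isomorphism of level
sets. These labels are therefore determined by the rest of the multigraph.

\end{document}
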